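# Gathering Without Holes: Tight Lower Bounds in the Full Tilt Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the full tilt model, all particles in a polyomino slide in a common direction until they meet a wall, and the gathering task is to bring them to one position. Fekete et al. (SoCG 2026) asked how much easier this task becomes when the polyomino has no holes. We show that its computational complexity does not drop, even for monotone polyominoes. With $n$ corners, shortest gathering sequences are NP-hard to approximate within $n^{1-\varepsilon}$. Gathering $k$ given particles is PSPACE-complete, is XNL-complete with parameter $k$, and needs time $n^{k-o(1)}$ under SETH. It may require $2^{\Omega(n/\log n)}$ moves. These bounds essentially match the straightforward algorithms. We also prove that gathering given particles is NP-complete in simple mazes, which refutes a conjecture of Fekete et al. unless P = NP.

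## 1 Introduction

Particles that carry a drug through the body are too small to be steered individually. A magnetic field moves all of them at once, so only the walls of the environment can bring them together. The *full tilt model* describes this situation on a polyomino: each command sends every particle up, down, left, or right as far as it can go.

Fekete, Friemel, Kramer, Reinhardt, Rieck, and Scheffer [3] connected gathering in this model to synchronizing automata. They simulate an arbitrary binary automaton in a polyomino, using holes to route its transitions, and deduce strong hardness results. For *simple* polyominoes, which have no holes, their bounds are much weaker. They ask whether gathering a given set of particles is PSPACE-complete in this case, and whether the parameterized problem lies beyond the W-hierarchy. They also conjecture that simple mazes admit a polynomial-time algorithm.

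### 1.1 Our contributions

We settle these three questions and determine the approximability of gathering without holes. Our first three results hold for *double histograms*, in which all rows are intervals that meet one common column. Such polyominoes are monotone and hence simple.

- Shortest gathering sequences cannot be approximated within $n^{1-\varepsilon}$ in polynomial time unless P = NP (Theorem 3). For simple polyominoes, only constant factors had been excluded.
- Gathering $k$ given particles is PSPACE-complete, and XNL-complete with parameter $k$ (Theorem 4). Under the Strong Exponential Time Hypothesis (SETH), time $O(n^{k-\varepsilon})$ is impossible for every $k\ge2$ (Theorem 6).
- Gatherable configurations may need $2^{\Omega(n/\log n)}$ moves (Theorem 7). The previous bound for simple polyominoes was $2^{\Omega(\sqrt{n\log n})}$.
- Gathering given particles is NP-complete in simple mazes (Theorem 9).

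We do not resolve the remaining question of [3], whether every gatherable polyomino, or every gatherable simple one, can be gathered in $O(n^2)$ moves.

Section 2 fixes notation. Section 3 develops our main tool, a linear-size simulation of order-preserving layered programs. Sections 4 and 5 apply it, and Section 6 treats mazes.

### 1.2 Related work

Fekete, Friemel, Reinhardt, and Scheffer [4] recently proved that Occupancy and reconfiguration are PSPACE-complete in simple polyominoes. Their results are stated for particles that block each other, and they are the closest precedent for the PSPACE part of Theorem 4.

For unrestricted automata, Gawrychowski and Straszak [5] proved $n^{1-\varepsilon}$-inapproximability of the reset threshold, and Vorel [12] gave exponential lower bounds for subset synchronization. Szykuła's survey [11] records a SETH lower bound for merging a given pair of states. From [5] we borrow the idea of many small gadgets that restart until they read a suitable word. Our programs are closely related to cylindrical branching programs [6].

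## 2 Preliminaries

A polyomino $P$ has $N$ pixels and $n$ boundary corners. A *segment* is a maximal contiguous part of a row or column. A *configuration* $C$ is a set of occupied pixels. Each move $\mathsf U,\mathsf D,\mathsf L,\mathsf R$ takes every particle to the corresponding end of its segment, and particles that meet merge. Two consecutive parallel moves act like the second one alone. We may therefore assume that sequences *alternate* between horizontal and vertical moves.

A *gathering sequence* for $C$ leaves exactly one pixel occupied, and $\operatorname{sgs}(C)$ is the minimum length of such a sequence. We write $\operatorname{sgs}(P)$ when all pixels are occupied initially. We study three problems from [3].

- **ShortestGatheringSequence:** given a gatherable $P$, find a gathering sequence of length $\operatorname{sgs}(P)$.
- **SubsetGathering:** given $P$ and $C$, decide whether $C$ is gatherable.
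- **ParaGathering:** given also $\ell\in\mathbb N\cup\{\infty\}$, decide whether $C$ has a gathering sequence of length at most $\ell$. Our parameter is $k=|C|$, and $P$ is given by its pixels.

A *double histogram* consists of the pixels $(x,h)$ with $-l(h)\le x\le r(h)$, where $l,r\ge0$ and $h$ ranges over an integer interval. A *maze* has no $2\times2$ square, and each of its pixels at a convex corner has exactly one neighbor.

XNL is the class of parameterized problems solvable in nondeterministic space $f(k)\log(\text{input size})$. An XNL-hard problem is W[$t$]-hard for every $t$.

## 3 Running layered programs in a double histogram

We first replace geometry by combinatorics. A partition of a linearly ordered set is *noncrossing* if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.

A *bay system* consists of rows $1,\dots,H$ and two noncrossing partitions of these rows. Their blocks are the *left bays* and the *right bays*. On each side, one bay contains both $1$ and $H$ and is called the *root*.

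The bays are the states of a binary automaton. From a bay $B$, bit $0$ leads to the bay on the opposite side that contains $\min B$. Bit $1$ leads to the one that contains $\max B$. The two roots lead only to each other.

**Lemma 1.** *Every bay system yields a double histogram with $O(H)$ corners and $O(H^2)$ pixels, in which each bay has an associated column segment, its* wall. *After the move $\mathsf L$, every particle lies on the wall of a left bay. For every set $S$ of left bays:*

1. *If a bit word of length $t$ maps $S$ to one bay, then every configuration on the walls of $S$ can be gathered in $2t+1$ moves.*
2. *From a gathering sequence of length $t$ for the top pixels of these walls, one can compute a bit word of length at most $t+1$ that maps $S$ to one bay.*

*Proof.* Place row $y$ at height $2y$, and let the *span* of a bay $B$ be $[2\min B,2\max B]$. For $2\le h\le2H$, let $l(h)$ and $r(h)$ count the non-root left and right bays whose span contains $h$. This defines a double histogram of the stated size.

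Because the partitions are noncrossing, spans on the same side are nested or disjoint. Moreover, for $y\in B$, the span of $B$ is the innermost one containing $2y$. Thus $l$ takes a single value $d$ at the rows of a left bay $B$. It is at least $d$ throughout the span and, unless $B$ is the root, equals $d-1$ just outside it. So the pixels of column $-d$ within the span form a column segment, which we take as the wall of $B$. The right side is symmetric. The move $\mathsf L$ takes a particle to the wall of the innermost left span containing its height.

A vertical move takes a particle on the wall of $B$ to row $\min B$ or $\max B$. A subsequent horizontal move toward the side of $B$ has no effect. The opposite horizontal move takes the particle to the wall of the opposite bay containing that row.

For (1), replace $0$ by $\mathsf D$ and $1$ by $\mathsf U$, follow these moves alternately by $\mathsf R$ and $\mathsf L$, and finish with $\mathsf U$.

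For (2), prepend $\mathsf{LU}$, which fixes the given pixels, and append $\mathsf L$. Reduce the result to an alternating sequence. Keep only the vertical moves that lie between two different horizontal moves, and read them as bits. They describe exactly the changes of bay. Distinct left bays have disjoint walls, so all particles end in one bay. ∎

From now on, we speak of particles that occupy bays and read bits.

To *close exit $0$* of a non-root bay $B$, insert a new row directly below $\min B$, add it to $B$, and make it a singleton bay on the other side. Exit $1$ is closed in the same way above $\max B$. Both partitions stay noncrossing, and all other transitions are unchanged. A particle that takes a closed exit *waits*: it enters the singleton and returns to $B$ on the next bit, whatever that bit is.

**Layers.** A *layer* is a partial map $f:\{1,\dots,w\}\times\{0,1\}\to J$, where $J$ is an integer interval and $f$ is nondecreasing in the lexicographic order. We think of $f(i,b)$ as the *lane* reached from lane $i$ on bit $b$.

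The rows representing $f$ are, from bottom to top,
$$d_{i0}<e_{i0}<r_i<e_{i1}<d_{i1}\qquad\text{for } i=1,\dots,w \text{ in turn},$$
followed by rows $s_j$, $j\in J$, in *decreasing* order of $j$. The next layer is placed above, and we denote its rows $r_j$ by $r'_j$. We form the following bays and close every exit not listed.

| Bay | Side | Rows | Open exits |
|---|---|---|---|
| $A_i$ | left | $e_{i0},r_i,e_{i1}$ | $0,1$ |
| $B_{ib}$ | right | $d_{ib},e_{ib}$ | $b$ |
| $C_j$ | left | $s_j$ and all $d_{ib}$ with $f(i,b)=j$ | $1$ |
| trap | left | a single $d_{ib}$ with $f(i,b)$ undefined | none |
| $E_j$ | right | $s_j,r'_j$ | $1$ |

Before exits are closed, the bays $A_i$, $B_{ib}$, and the traps consist of consecutive rows. The bays $C_j$ are nested because $f$ is nondecreasing. The bays $E_j$ are nested because the rows $s_j$ and $r'_j$ appear in opposite orders. Bays $C_j$ of different layers have disjoint spans, as do bays $E_j$. Hence nothing crosses.

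The bits $bb11$ take a particle from $A_i$ through $B_{ib}$, $C_{f(i,b)}$, and $E_{f(i,b)}$ to $A_{f(i,b)}$ in the next layer.

Define the *phase* of a particle to consist of its layer, its bay type ($A$, $B_0$, $B_1$, $C$, or $E$), and whether it is waiting. Unless the particle enters a trap, its next phase depends only on its phase and the bit read. In particular, it depends neither on the lane nor on $f$. We call the bits read in bays of type $A$ the *decoded word*. Particles that start in the same phase decode the same word and change lanes accordingly, for as long as they remain in the layers and are not trapped.

**Programs.** A *program* of period $m$ has a start lane and layers $f_0,\dots,f_{m-1}$, which are applied cyclically, one per input bit. One pass through the layers is a *round*.

The last layer has an additional target lane $0$. On bit $0$, its value is $0$ or undefined. On bit $1$, its value is a lane of the first layer or undefined. A word is *accepted* if its last bit leads to lane $0$. The *size* of a program is the total number of lanes in its layers.

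**Proposition 2.** *From $k\ge2$ programs of equal period and total size $s$, one can construct a double histogram with $O(s)$ corners and a configuration $C$ of $k$ particles. The configuration is gatherable if and only if the programs accept a common word. If the shortest such word has length $\lambda$, then $\lambda-1\le\operatorname{sgs}(C)\le8\lambda+1$.*

*Proof.* Stack the layers of each program. In the last layer, for $j\ge1$, let $E_j$ consist of $s_j$ and the row $r_j$ of the *first* layer, with only exit $0$ open. These bays are nested and enclose all other $E$-bays of the program. Put $s_0$, the program's highest row, into the right root.

Stack the programs, and add a bottom and a top row belonging to both roots. This is a bay system. Let $C$ consist of the top pixels of the walls of the starting $A$-bays.

If $x$ is a common accepted word, replacing each bit $b$ by $bb11$ (by $bb10$ in the last layer) brings all particles to the left root. Lemma 1(1) gives the upper bound.

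Conversely, different programs share only the roots. In any gathering, all particles therefore reach a root, and none is trapped. They keep a common phase until the first one reaches a root. At that moment the last decoded bit is a $0$ read in the last layer, so all others reach lane $0$ as well. Thus the decoded word is accepted by every program. Lemma 1(2) gives the lower bound. ∎

In describing programs, we say that a bit is *ignored* if $f(i,0)=f(i,1)=i$, and *forbidden* in a lane if the corresponding value is undefined. After any layer we may delete lanes or identify consecutive lanes, since both operations preserve monotonicity.

## 4 Approximating shortest gathering sequences

Two perpendicular moves leave only $O(n)$ occupied pixels [3]. Merging these one pair at a time, each by a shortest sequence, gives an $O(n)$-approximation. We show that the exponent cannot be improved.

We use Zuckerman's theorem [15]: for every $\eta>0$, it is NP-hard to approximate the chromatic number of a $\nu$-vertex graph within $\nu^{1-\eta}$.

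**Theorem 3.** *Unless P = NP, for no $\varepsilon>0$ does ShortestGatheringSequence have a polynomial-time $n^{1-\varepsilon}$-approximation, even in double histograms.*

*Proof.* Assume $\varepsilon<1$ and put $q=\lceil14/\varepsilon\rceil$. Let $G=(V,E)$ have $\nu$ vertices, at least one edge, and chromatic number $\chi$.

Give each vertex a pattern in $\{0,1,*\}^E$. At the position of an edge, one endpoint has $0$, the other has $1$, and all other vertices have the wildcard $*$. For $x\in\{0,1\}^E$, the set $I(x)$ of vertices whose patterns match $x$ is independent. Conversely, every independent set is contained in some $I(x)$. The pattern of a tuple in $V^q$ is the concatenation of its vertices' patterns.

*Construction.* Put $m=q|E|+1$. For each tuple, with pattern $p_1\dots p_{m-1}$, stack $m$ layers. The first has two lanes and sends both to lane $2$ on either bit. Layer $t\ge1$ has three lanes. Lanes $1$ and $3$ ignore the bit, and
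$$f_t(2,b)=\begin{cases}2&\text{if } b\text{ matches }p_t,\\ 1&\text{if } b=0,\ p_t=1,\\ 3&\text{if } b=1,\ p_t=0.\end{cases}$$

Let $r_1<r_2$ be the entry rows of the first layer, and let $s_3<s_2<s_1$ be the final rows of the last. Add a row $u^-$ below the gadget and a row $u^+$ above it. Put $s_2$ into the right root, and add:

- the right bay $\{r_2,s_3\}$, with open exit $0$;
- the right bays $\{s_1,u^+\}$ and $\{u^-,r_1\}$, with open exit $1$;
- the left bay $\{u^-,u^+\}$, with open exit $0$.

These bays cross no others, and no non-root right span contains $s_2$. A particle finishing in lane $2$ enters the root. A particle finishing in lane $1$ or $3$ returns to the first layer.

Stack all gadgets between a bottom and a top root row, and apply Lemma 1. The resulting polyomino $P$ has $n=O(m\nu^q)$ corners.

*A coloring gives a short sequence.* There is a set $X$ of $\chi^q$ words such that each tuple's pattern matches one of them. Apply $\mathsf L$, so that every particle is in a left bay.

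Under $0011\,0011\cdots$, the bits read on each side alternate, so a particle waits at most once per visit to a bay. Hence, for each particle, some even prefix of length $O(m)$ takes it to the left root or to an $A$-bay of its first layer. In the latter case, the encoding $b\mapsto bb11$ of $0x$, for a matching $x\in X$, then takes it to the left root.

We thus have $O(m\chi^q)$ bit words of even length $O(m)$, such that every left bay is sent to the left root by at least one of them. Repeatedly apply the word that sends the most remaining particles there. Each application removes an $\Omega(1/(m\chi^q))$ fraction of them. By Lemma 1(1), $P$ is gatherable and
$$\operatorname{sgs}(P)=O\big(m^2\chi^q\log(m\nu^q)\big).$$

*A short sequence gives a coloring.* Take a gathering sequence of length $T$. Apply Lemma 1(2) to one first-layer $A$-bay of each gadget. The resulting bit word takes all these particles to a root.

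Consider the last time a given particle is in a first-layer $A$-bay. It then traverses its gadget in lane $2$, so the next $m$ decoded bits, apart from the first, match its pattern. These decoded bits depend only on that time, not on the gadget. We therefore obtain at most $T+2$ words $x_1\cdots x_q$ such that the products $I(x_1)\times\dots\times I(x_q)$ cover $V^q$.

Let $\mathcal I$ be the family of all factors $I(x_j)$ that occur, and let $\varphi$ be its fractional covering number. By LP duality, there are nonnegative vertex weights of total $\varphi$ under which each member of $\mathcal I$ has weight at most $1$. Taking product weights on $V^q$ gives $\varphi^q\le T+2$. Greedy set cover uses at most $(1+\ln\nu)\varphi$ members of $\mathcal I$ [8]. So it colors $G$ with at most $(1+\ln\nu)(T+2)^{1/q}$ colors.

Since $m=O(\nu^2)$, an $n^{1-\varepsilon}$-approximation returns $T=O(\nu^{q(1-\varepsilon)+7}\chi^q)$. We would then color $G$ in polynomial time with $O(\nu^{1-\varepsilon/2}\log\nu)\cdot\chi$ colors, which implies P = NP. ∎

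## 5 Gathering subsets in double histograms

Deciding whether $k$ given DFAs accept a common word is PSPACE-complete [7], and XNL-complete with parameter $k$ [13]. We cannot embed these automata directly. Instead, the input word will spell out their runs, and programs will check them.

**Theorem 4.** *SubsetGathering is PSPACE-complete and ParaGathering is XNL-complete. Both hardness results hold in double histograms, the latter with $\ell=\infty$.*

*Proof.* For membership, guess the moves one at a time. Store only the $k$ positions and a counter bounded by $N^k$.

For hardness, take DFAs $D_1,\dots,D_k$. Add a letter $\#$ and, to each DFA, a state $\top$. The letter $\#$ leads to $\top$ from $\top$ and from every accepting state. No other new transitions are defined.

A *value* of $D_j$ is a pair (state, letter) on which its transition function is defined. Number the values $1,\dots,w_j$, with $(\top,\#)$ first. The DFAs accept a common word exactly if they have sequences of values that start in the initial states, follow the transitions, spell the same word, and end with $(\top,\#)$. By repeating the last value, we may assume that these sequences have even length.

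A round consists of fields $X_1,\dots,X_k,Y_1,\dots,Y_k$ and the final bit. The fields $X_j$ and $Y_j$ have $w_j$ bits each and describe two successive values of $D_j$. The value of a field is the position of its first $0$.

We use one program per field. It enters its field in a single lane. Before the $v$-th bit it has lanes $1,\dots,v$. Lanes below $v$ ignore this bit, while lane $v$ stays on $0$ and moves to $v+1$ on $1$. In lane $w_j$, the last bit must be $0$. The program thus leaves the field in the lane given by the field's value.

While keeping this lane, it can exclude any value $v$ in another field by forbidding $0$ at position $v$ of that field. A field containing a single $0$ passes such tests precisely when its value is not excluded. We impose the following tests.

- The program of $X_j$ requires $Y_j$ to carry the successor state. If $j<k$, it also requires $X_{j+1}$ to carry the same letter. It identifies all its lanes just before the final bit.
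- The program of $Y_j$ requires the next round's $X_j$ to carry the successor state. If $j<k$, it also requires $Y_{j+1}$ to carry the same letter. It identifies all its lanes just before its own field. It starts in an extra, highest lane, which requires $X_j$ to carry the initial state.

On the final bit, $1$ preserves the lane, and $0$ is allowed only in lane $1$. All layers are nondecreasing. The $2k$ programs accept a common word if and only if the required value sequences exist. Proposition 2 completes the reduction, which can be computed in logarithmic space. ∎

The same construction applies when particles block each other instead of merging. In that variant, **Occupancy** asks whether a given pixel can be occupied, and **ShapeReconfiguration** asks whether a given configuration can be reached. Both were known to be W[1]-hard in the number of particles [3].

**Corollary 5.** *Occupancy and ShapeReconfiguration are XNL-complete in the number of particles, even in double histograms.*

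*Proof.* Membership is as above. Take the instance from Theorem 4, with $K$ particles, and lengthen column $0$ by $K$ pixels at both ends.

Particles of different programs can interact only after stopping in column $0$, which is the wall of the roots. Hence all $K$ particles can reach that column if and only if the programs accept a common word. This is also the condition for occupying its $K$-th pixel from the top, and for occupying exactly its top $K$ pixels. ∎

For fixed $k\ge2$, a search through all $k$-subsets of the $O(n)$ pixels that can be occupied after two perpendicular moves solves SubsetGathering in time $O(n^k)$. This is essentially optimal.

**Theorem 6.** *Assuming SETH, for no $k\ge2$ and $\varepsilon>0$ can SubsetGathering with $k$ particles be solved in time $O(n^{k-\varepsilon})$, even in double histograms given by their boundaries.*

*Proof.* In $k$-Orthogonal Vectors, we are given $k$ lists of $M$ vectors from $\{0,1\}^d$. We must choose $u_j$ from the $j$-th list so that, in every coordinate, some $u_j$ is $0$. SETH excludes running time $M^{k-\varepsilon}\operatorname{poly}(d)$ for this problem [14]. We may assume that $M$ is a power of two.

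Use a single round. It consists of $k$ index fields of $\log_2M$ bits each, then a group $z_{c1}\dots z_{ck}$ for each coordinate $c$, and the final bit, which must be $0$.

Program $j$ reads its own index through the layers $f(i,b)=2i-1+b$ and ignores the other indices. Its lane then determines $u_j$. It forbids $z_{cj}=0$ whenever $u_j[c]=1$.

It also checks that each group contains a $0$. To do so, it splits each lane into a lower lane, meaning that a $0$ has been seen, and an upper lane, meaning that none has. The upper lane moves to the lower one on $0$ and is deleted at the end of the group.

A common accepted word exists exactly if the vectors can be chosen. The total size is $O(M(d+\log M))$, and the boundary in Proposition 2 can be written down in near-linear time. ∎

The same $O(n)$ pixels show that $\operatorname{sgs}(C)\le2^{O(n)}$ for every gatherable $C$. To come close to this bound, we need many programs with short rounds.

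**Theorem 7.** *There are infinitely many double histograms with a gatherable configuration $C$ such that $\operatorname{sgs}(C)\in2^{\Omega(n/\log n)}$.*

*Proof.* Let $k=2^t-1$. We build a counter with bits $x_0,\dots,x_{k-1}$, each stored by its own program. A round consists of a $t$-bit number $j\in\{0,\dots,k\}$, its bitwise complement $k-j$, and the final bit. The complement is enforced by $t$ further programs. Each remembers one bit of the first field and forbids the same bit at the corresponding position of the second.

Comparing a binary number with a constant, most significant bit first, takes three lanes, ordered $<,=,>$, and nondecreasing layers. Program $i$ uses the six lanes $(x_i,\text{comparison})$ in lexicographic order.

1. It compares $j$ with $i$. It then maps $(0,<)$ to $x_i=0$, deletes $(0,>)$, and maps $(0,=)$ and all lanes $(1,\cdot)$ to $x_i=1$.
2. It compares $k-j$ with $k-i$. It then maps all lanes $(0,\cdot)$ and $(1,<)$ to $x_i=0$, and the other two lanes to $x_i=1$.
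3. It allows the final bit $0$ only if $x_i=0$.

Both maps are nondecreasing. Altogether, a round with number $j$ requires $x_i=1$ for all $i<j$, clears these bits, and sets $x_j=1$ if $j<k$.

Start with counter value $\sum_ix_i2^i=1$. A round with $j<k$ keeps the value positive and increases it by at most $1$. An increase by exactly $1$ is possible whenever the value is below $2^k-1$. A round with $j=k$ requires the value $2^k-1$ and produces $0$.

So a common accepted word exists, and every such word has at least $2^k-1$ rounds. The total size is $O(k\log k)$, and Proposition 2 gives the claim. ∎

## 6 Gathering subsets in simple mazes

In a simple maze, a particle never returns to a segment it has turned off. This rules out the loops used above. Nevertheless, particles can impose deadlines on each other. We reduce from a supersequence problem with separate budgets for the two letters, using an argument in the style of Middendorf [9].

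**Lemma 8.** *Given binary words and unary integers $a,b$, it is NP-hard to decide whether the words have a common supersequence with at most $a$ zeros and at most $b$ ones.*

*Proof.* We reduce from Vertex Cover with vertices $1,\dots,\nu$ and budget $\kappa$. Put $a=3\nu+1$ and $b=2\nu+\kappa$. A one lies in *gap* $g$ of a word if exactly $g$ zeros precede it.

The first word has $a$ zeros and a single one in each gap $3v\pm1$, for $1\le v\le\nu$. For each edge $\{u,v\}$ with $u<v$, add the word with $a-1$ zeros and a single one in each of the gaps $3u$ and $3v-1$.

A feasible supersequence has exactly $a$ zeros, and an embedding of an edge word skips exactly one of them. The edge word's ones are therefore matched in the gaps $(3u,3v-1)$, $(3u,3v)$, or $(3u+1,3v)$. So the vertices $v$ whose gap $3v$ contains a one form a cover, and there are at most $\kappa$ of them. Conversely, given a cover, adding a one to the first word in each of its gaps $3v$ yields a supersequence. ∎

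**Theorem 9.** *SubsetGathering is NP-complete in simple mazes.*

*Proof.* *Membership.* Along an alternating sequence, a particle that has moved changes segment only at a T-junction, which is interior to the new segment. The maze is a tree, so the particle never returns. It thus changes segment $O(n)$ times.

While no particle changes segment, the configuration is determined by the last horizontal and the last vertical move. In a shortest sequence, such a stretch has constant length. Hence $\operatorname{sgs}(C)=O(|C|\,n)$.

*Tracks.* A *track* is an alternating word of directions, each marked *lenient* or *strict*. Draw it as a path with lengths $30,10,10,20$ for $\mathsf U,\mathsf D,\mathsf L,\mathsf R$, respectively. Extend each piece backward by two pixels, so that it meets its predecessor in a T-junction. For a strict piece, add one pixel on each side of this backward end, forming a crossbar.

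Under an alternating sequence, a particle on a lenient piece waits until that piece's direction is played, and then enters the next piece. A particle entering a strict piece needs its direction as the very next move. Otherwise it runs into the crossbar, where the following move traps it for good.

*Construction.* Take an instance of Lemma 8 whose words have length at most $M$. Put $\phi(0)=\mathsf{RU}$, $\phi(1)=\mathsf{LU}$, and $\beta=(\mathsf{RULU})^M\,\mathsf{RDR}$. With strict pieces underlined, we use the track
$$\phi(w)\;\mathsf{RD}\,\underline{\mathsf L}\,\mathsf{DRU}$$
for each word $w$, and two *clock tracks*
$$\phi(0^{a+1})\,\underline\beta\,\mathsf U\qquad\text{and}\qquad\phi(1^{b+1})\,\underline\beta\,\mathsf U.$$

Each drawing is a self-avoiding path in the grid $10\mathbb Z^2$, so the added pixels create no cycles and no $2\times2$ squares. Place the tracks in separate vertical strips. Lengthen their last pieces to meet a common horizontal corridor at interior pixels. This is a simple maze. Put one particle at the backward end of the first piece of each track. The particles can gather only in the corridor.

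*A supersequence gives a gathering sequence.* Pad a feasible supersequence $s$ so that it has exactly $a$ zeros and $b$ ones. After $\phi(s)\,\mathsf{RDL}$, every word particle has passed its strict piece, and both clocks need only one $\mathsf U$ to enter $\beta$. The moves $\mathsf U\beta\,\mathsf{UR}$ then bring all particles into the corridor and gather them.

*A gathering sequence gives a supersequence.* In an alternating gathering sequence, consider the first move by which a clock enters $\beta$. This move is $\mathsf U$, and the moves after it must spell $\beta$.

Suppose some word particle has not yet passed its strict piece. It is not on that piece, which is entered by $\mathsf D$ and must be left on the next move. The moves $(\mathsf{RULU})^M$ contain no $\mathsf D$ and take it to the end of $\phi(w)$. The moves $\mathsf{RD}$ then put it on the strict piece, and the last $\mathsf R$ of $\beta$ sends it into the crossbar. This is a contradiction. So all word particles finish $\phi(w)$ before the move under consideration.

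Cut the preceding moves into blocks, each ending at a $\mathsf U$, and discard any incomplete last block. For each block, write $0$ if it contains $\mathsf R$, and write $1$ if it contains $\mathsf L$. A word particle completes at most one letter per block, and only in a block containing the matching horizontal move. The result is therefore a common supersequence.

The first clock completes a letter in every block containing $\mathsf R$, and the second does so in every block containing $\mathsf L$. Neither has entered $\beta$. Hence we have written at most $a$ zeros and at most $b$ ones. ∎

## 7 Conclusions

Order-preserving programs fit into double histograms with linear overhead, and they suffice to recover the hardness of unrestricted automata. The table compares our results with those of [3].

| Problem without holes | Previously [3] | This paper |
|---|---|---|
| Approximating $\operatorname{sgs}(P)$ | no constant factor | no factor $n^{1-\varepsilon}$ (Thm. 3) |
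| SubsetGathering | NP-hard | PSPACE-complete (Thm. 4) |
| Parameter $k$ | W[1]-hard | XNL-complete (Thm. 4), time $n^{k-o(1)}$ under SETH (Thm. 6) |
| Worst-case $\operatorname{sgs}(C)$ | $2^{\Omega(\sqrt{n\log n})}$ | $2^{\Omega(n/\log n)}$ (Thm. 7) |
| SubsetGathering in simple mazes | conjectured in P | NP-complete (Thm. 9) |

The conjectured bound $\operatorname{sgs}(P)\in O(n^2)$ remains open. For general polyominoes it would give a quadratic bound in Černý's problem [1] for binary automata [3], where the best general bound we know of is still cubic [2, 10]. Our constructions say nothing about this question, since a gatherable polyomino with absorbing roots is easily gathered in $O(n^2)$ moves. Bay systems offer a purely combinatorial special case in which to attempt a proof. It is also open whether the logarithm in Theorem 7 can be removed.
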